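\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\ord}{\operatorname{ord}}

\title[A degree bound for weak Fano manifolds]
{A degree bound for weak Fano manifolds of Du Val type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
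Let $X$ be a smooth complex projective $n$-fold with $-K_X$ nef and big, and
let $b_X$ be the sum of its even Betti numbers. Assume that the anticanonical
morphism sends no divisor to a subset of codimension at least $3$. We show that
$(-K_X)^n\leq\bigl(\binom{n+1}{2}b_X^3\bigr)^n$. The proof combines a zero
estimate for the quantum differential equation with a study of the divisors
swept out by $K_X$-trivial curves. In particular, we show that the space of
one-cycles of $X$ is spanned by nef integral classes of anticanonical degree at
most $b_X^3/2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{weak Fano manifold} is a smooth complex projective variety $X$ such that
$-K_X$ is nef and big. These varieties appear as crepant resolutions of singular
Fano varieties and in the middle of Sarkisov links. Their basic invariant is the
degree $(-K_X)^n$, where $n=\dim X$.

When $-K_X$ is ample, the degree has an explicit bound in terms of $n$, obtained
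by joining two general points with a rational curve of controlled degree
\cite{KMM}. Debarre \cite{Deb} showed that the $n$th root of the degree has no
bound polynomial in $n$. For weak Fano manifolds the degree is bounded by
Birkar's theorem \cite{Bir}, and for singular varieties the dependence of this
bound on the singularities has recently been determined \cite{BDY}. These results
involve unspecified constants depending on $n$. It is a natural problem to find
explicit bounds, and to understand which invariants force the degree to be small.

In this paper we give an explicit bound in terms of the topology of $X$. Let
$\ph\colon X\to X_0$ be the birational morphism given by a large multiple of
$-K_X$. We say that $X$ is \emph{of Du Val type} if every prime divisor contracted
by $\ph$ has image of dimension $n-2$. This holds for instance when $\ph$ is small
or semismall, and for $n=3$ it means that $X_0$ has compound Du Val singularities.
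There is no condition on the components of $\Exc(\ph)$ of codimension at least
$2$. We set $b_X:=\sum_i b_{2i}(X)$.

\begin{thm}\label{main}
Let $X$ be a weak Fano manifold of Du Val type, of dimension $n\geq 2$. Then
$$(-K_X)^n\leq\left(\binom{n+1}{2}\,b_X^3\right)^n.$$
\end{thm}

We do not expect the exponent $3n$ of $b_X$ to be optimal, but it cannot be
replaced by anything smaller than $3n/10$, and the nefness of $-K_X$ cannot be
dropped (Example \ref{examples}). Theorem \ref{main} is only a partial solution of
the problem above: the bound depends on $b_X$, and we have not been able to remove
the assumption on $\ph$ (see Remark \ref{limit}).

If the even cohomology of $X$ is generated by divisors, then
$b_X\leq\binom{n+\rho_X}{\rho_X}$, where $\rho_X$ is the Picard number. So we get a
bound which is polynomial in $n$ for fixed $\rho_X$.

\begin{corollary}
Let $X$ be as in Theorem \ref{main}, and suppose that the ring $H^{2*}(X,\C)$ is
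generated by $H^2(X,\C)$. Then
$\bigl((-K_X)^n\bigr)^{1/n}\leq (n+1)^{3\rho_X+2}$.
\end{corollary}

Theorem \ref{main} follows from a result on curves. Recall that a class of
one-cycles is \emph{nef} if it is non-negative on every effective divisor.

\begin{thm}\label{span}
Let $X$ be as in Theorem \ref{main}. For every divisor $D\not\equiv 0$ there is an
effective integral one-cycle $\eta$, with nef class, such that
$$D\cdot\eta\neq 0\quad\text{and}\quad -K_X\cdot\eta\leq\rho_X\binom{b_X+1}{2}.$$
\end{thm}

Let us give an overview of the proof. We use the quantum period
$1+\sum c_\beta q^\beta$ of $X$, whose coefficients are the genus zero
Gromov--Witten invariants with one descendant point insertion. The closest earlier
work is the proof of the generalized Mukai conjecture in \cite{OAI}. It is shown
there that, on a Fano manifold of pseudoindex at least $2$, only irreducible free
curves contribute to $c_\beta$, and they contribute positively. We follow that
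dimension count in Lemma \ref{dimension}. Related positivity results for
descendants appear in \cite{PD}.

On a weak Fano manifold there are further contributions, from free curves with
$K_X$-trivial trees attached. These may have excess dimension, and we do not
compute them. Instead, given $D$, we choose a class $\beta$ with
$D\cdot\beta\neq 0$ which is minimal in a suitable sense. For this class the
attached trees are reduced chains in the fibers of $\ph$. They are rigid, and this
yields $c_\beta>0$ (Proposition \ref{nonvanishing}).

This gives no information on the degree of $\beta$. However, the series
$\sum(D\cdot\beta)c_\beta q^\beta$ is a coordinate of a solution of a linear
differential system of rank $b_X$. Since it is non-zero, an argument modelled on
Shidlovskii's lemma \cite{Shi} shows that it has a non-zero term of anticanonical
degree at most $\binom{b_X+1}{2}$ (Proposition \ref{zero}). The corresponding class
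need not be nef, but it contains a free curve followed by a chain of exceptional
curves, and giving suitable multiplicities to these components we obtain the
cycle $\eta$ (Lemma \ref{nef}).

Finally, a sum of at most $n$ such cycles has positive degree on every quotient of
the tangent bundle. The degree of $X$ is then bounded by a slope estimate for jets,
an idea due to Ran and Clemens \cite{RC}.

\medskip

The paper is organized as follows. In \S\ref{prel} we collect the results that we
need. In \S\ref{curves} we prove Theorem \ref{span}, and in \S\ref{final} we prove
Theorem \ref{main}.

\subsection{Notation}
We work over $\C$. Throughout, $X$ is a weak Fano manifold of Du Val type of
dimension $n\geq 2$, and we set $L:=-K_X$, $\rho:=\rho_X$ and $b:=b_X$. We fix an
embedding $X\subset\pr^N$, with hyperplane class $A$.

Divisors have integral coefficients. We denote by $\N(X)$ the real vector space of
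one-cycles modulo numerical equivalence; classes of curves are always numerical
classes. The \emph{degree} of a class $\beta$ is $L\cdot\beta$, and its
\emph{$A$-degree} is $A\cdot\beta$. A curve has degree zero if and only if it is
contracted by $\ph$.

A \emph{free curve} is a non-constant morphism $f\colon\pr^1\to X$ with $f^*T_X$
globally generated. It has degree at least $2$ and its class is nef. The class of
a free curve is called a \emph{free class}.

Let $(C,p,f)$ be a stable map of genus zero with one marked point. Its \emph{core}
is the restriction of $f$ to the component $C_0$ containing $p$, together with the
point $p$. Its \emph{tails} are the connected components of
$\overline{C\smallsetminus C_0}$. By stability every tail has positive $A$-degree.

\section{Preliminaries}\label{prel}

We start with the exceptional curves of $\ph$. Let $G_1,\dotsc,G_m$ be the prime
divisors contracted by $\ph$. Their classes, together with $L$, are linearly
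independent, so $m\leq\rho-1$.

The variety $X_0$ has canonical singularities and $\ph$ is crepant. Outside a
closed subset $Z\subset X_0$ of codimension at least $3$, $X_0$ is locally
analytically the product of $\C^{n-2}$ and a surface with at most a Du Val
singularity \cite[Corollary 1.14]{Reid}. A Du Val singularity has a unique crepant
resolution. So, after enlarging $Z$ by a subset of codimension at least $3$, we can
assume that over $X_0\smallsetminus Z$ the morphism $\ph$ is locally the product of
the minimal resolution with $\C^{n-2}$. Set
$$\Sigma:=\ph^{-1}(Z).$$
Since $X$ is of Du Val type, \emph{$\Sigma$ has codimension at least $2$ in $X$.}

Every irreducible curve contracted by $\ph$ and disjoint from $\Sigma$ is a smooth
rational curve contained in exactly one $G_i$; we say that it is \emph{of type
$i$}. The curves of type $i$ cover $G_i\smallsetminus\Sigma$. They are the fibers
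of a $\pr^1$-bundle structure on its normalization, so they all have the same class
$\alpha_i$.

\begin{lemma}\label{numbers}
We have the following:
\begin{enumerate}[$(a)$]
\item $G\cdot\alpha_i\geq 0$ for every prime divisor $G\neq G_i$;
\item $G_i\cdot\alpha_i\geq -2$;
\item for $i\neq j$, we have $G_j\cdot\alpha_i>0$ if and only if some curve of
type $i$ meets some curve of type $j$. In this case $G_i\cdot\alpha_j>0$ too, and
every curve of type $i$ meets a curve of type $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A general curve of type $i$ is not contained in $G$, which gives $(a)$. Near a
curve $\Gamma$ of type $i$, the branch of $G_i$ containing $\Gamma$ has degree $-2$
on $\Gamma$, and the other branches do not contain $\Gamma$; this gives $(b)$. For
$(c)$, note that $\Gamma\not\subset G_j$, and that every point of $\Gamma\cap G_j$
lies on a curve of type $j$.
\end{proof}

We turn to free curves. The variety $X$ is rationally connected \cite{Zha}, so it
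contains very free curves, and $\N(X)$ is spanned by classes of rational curves
\cite[Theorem 1.3]{TZ}. After attaching sufficiently many very free curves, any
rational curve deforms to a free curve \cite[Proposition 2.4]{TZ}. Thus, as in
\cite[\S 3]{OAI}:
\begin{equation}\label{freespan}
\text{the free classes span }\N(X).
\end{equation}

\begin{lemma}\label{point}
A very general point $x\in X\smallsetminus(\Exc(\ph)\cup\Sigma)$ has the following
properties:
\begin{enumerate}[$(a)$]
\item every non-constant morphism $\pr^1\to X$ whose image contains $x$ is free;
\item for every free class $\gamma$, the space of pointed free curves
$(\pr^1,p)\to(X,x)$ of class $\gamma$, up to isomorphism, is non-empty of pure
dimension $L\cdot\gamma-2$, and the curves meeting $\Sigma$ form a subset of smaller
dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement $(a)$ is \cite[II.3.11]{Kol}. The space of pointed free curves of class
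$\gamma$ is smooth of dimension $n+L\cdot\gamma-2$, and the evaluation to $X$ is
smooth. The curves meeting $\Sigma$ form a nowhere dense closed subset by
\cite[II.3.7]{Kol}. Thus $(b)$ holds for a given $\gamma$ and general $x$, and there
are countably many $\gamma$.
\end{proof}

We fix such a point $x$ once and for all. For a non-zero effective class $\beta$ of
degree $d$, let $F_\beta\subset\overline{\ma{M}}_{0,1}(X,\beta)$ be the fiber over
$x$ of the evaluation map. It has a perfect obstruction theory of virtual dimension
$d-2$, see \cite{Beh,BF}. Denoting by $\psi$ the cotangent class at the marked
point, we set
$$c_\beta:=\langle\tau_{d-2}(\pt)\rangle_\beta
=\int_{[F_\beta]^{\vir}}\psi^{d-2}$$
if $d\geq 2$, and $c_\beta:=0$ otherwise. We will use the following contraction,
which only involves stable maps to projective space.

\begin{thm}[\cite{MM}; see {\cite[\S\S 3.2--3.3]{OAI}} for this formulation]
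\label{contraction}
Let $e\geq 1$, and let $M_x\subset\overline{\ma{M}}_{0,1}(\pr^N,e)$ be the fiber of
the evaluation over $x$. There is a morphism $\Phi$ from $M_x$ to a weighted
projective stack, with $\psi=\Phi^*c_1(\ol(1))$, having the following property. Two
stable maps have the same image if and only if there is an isomorphism of their
cores which preserves the divisor $\sum e_jp_j$, where the $p_j$ are the attaching
points of the tails and the $e_j$ are their degrees in $\pr^N$.
\end{thm}

We still denote by $\Phi$ the restriction to $F_\beta$.

Next we recall the quantum differential equation. Set $H:=H^{2*}(X,\C)$, of
dimension $b$, with the Poincar\'e pairing $(\ ,\ )$. Let $\Lambda$ be the ring of
formal sums $\sum a_\beta q^\beta$, with $a_\beta\in\C$ and $\beta$ an effective
integral class (possibly zero). It is an integral domain, as one sees by looking at
the terms of lowest $A$-degree. Define operators $S_\beta$ on $H$ and an element
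$v\in H\otimes\Lambda$ by
$$(S_\beta a,a')=\langle a,a'\rangle_\beta,\qquad
(v,a)=(\pt,a)+\sum_{\beta\neq 0}\sum_{k\geq 0}
\langle\tau_k(\pt),a\rangle_\beta\,q^\beta.$$
The operator $S_\beta$ is self-adjoint and maps $H^{2j}$ to
$H^{2(j+1-L\cdot\beta)}$. Let $\partial_L$ be the derivation of $\Lambda$ with
$\partial_Lq^\beta=(L\cdot\beta)q^\beta$. The following holds on every smooth
projective variety (see \cite[\S 6]{Giv} and \cite[\S 10.2]{CK}):
\begin{equation}\label{qde}
\partial_Lv=L\cup v+\sum_{\beta\neq 0}(L\cdot\beta)\,q^\beta S_\beta v.
\end{equation}
Moreover, for every divisor $D$ we have $D\cup\pt=0$, so the divisor equation gives
\begin{equation}\label{divisor}
(v,D)=\sum_{\beta\neq 0}(D\cdot\beta)\,c_\beta\,q^\beta.
\end{equation}

Finally we need two facts on slopes. Nef classes of curves are the same as movable
classes \cite{BDPP}. For such a class $\eta$ and a torsion-free sheaf
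$\ma{E}\neq 0$, we denote by $\mu^{\max}_\eta(\ma{E})$ the supremum of
$c_1(\ma{F})\cdot\eta/\operatorname{rk}\ma{F}$ over the non-zero subsheaves
$\ma{F}\subseteq\ma{E}$.

\begin{thm}\label{slopes}
Let $Y$ be a smooth projective variety and $\eta\in\N(Y)$ a nef class.
\begin{enumerate}[$(a)$]
\item \emph{\cite[Theorem 1.4]{Ou}} If $-K_Y$ is nef, then
$c_1(\ma{Q})\cdot\eta\geq 0$ for every torsion-free quotient $\ma{Q}$ of $T_Y$.
\item \emph{\cite[Theorem 4.2]{GKP}} For vector bundles $\ma{E},\ma{E}'$ on $Y$ we
have $\mu^{\max}_\eta(\ma{E}\otimes\ma{E}')
=\mu^{\max}_\eta(\ma{E})+\mu^{\max}_\eta(\ma{E}')$.
\end{enumerate}
\end{thm}

\section{Finding nef curves of small degree}\label{curves}

In this section we fix a divisor $D\not\equiv 0$ and prove Theorem \ref{span}. We
first describe the configurations of curves that we are looking for.

\begin{definition}
A \emph{$D$-path} is a sequence $(\gamma;i_1,\dotsc,i_s)$, where $\gamma$ is a free
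class, $s\geq 0$ and $i_k\in\{1,\dotsc,m\}$, such that one of the following holds:
\begin{enumerate}[$(i)$]
\item $s=0$ and $D\cdot\gamma\neq 0$;
\item $s\geq 1$, $G_{i_1}\cdot\gamma>0$, we have $i_{k+1}\neq i_k$ and
$G_{i_{k+1}}\cdot\alpha_{i_k}>0$ for $1\leq k<s$, and
$$D\cdot\gamma=D\cdot\alpha_{i_1}=\cdots=D\cdot\alpha_{i_{s-1}}=0,\qquad
D\cdot\alpha_{i_s}\neq 0.$$
\end{enumerate}
We say that the path \emph{starts at} $\gamma$. Its \emph{class} is
$\beta=\gamma+\alpha_{i_1}+\cdots+\alpha_{i_s}$; note that $D\cdot\beta\neq 0$ and
$L\cdot\beta=L\cdot\gamma$.
\end{definition}

\begin{lemma}\label{nef}
If there is a $D$-path starting at $\gamma$, then there is an effective integral
one-cycle $\eta$, with nef class, such that $D\cdot\eta\neq 0$ and
$L\cdot\eta\leq\rho\,(L\cdot\gamma)$.
\end{lemma}
\begin{proof}
Take such a path with $s$ minimal. If $s=0$ we take $\eta=\gamma$, so assume
$s\geq 1$. The indices $i_k$ are distinct. Indeed if $i_k=i_l$ with $k<l$, then
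$l<s$ because $D\cdot\alpha_{i_k}=0$, and we could delete $i_{k+1},\dotsc,i_l$.
Hence $s\leq m\leq\rho-1$.

Set $w_k:=s+1-k$ for $k=0,\dotsc,s+1$, and
$$\eta:=w_0\gamma+w_1\alpha_{i_1}+\cdots+w_s\alpha_{i_s}.$$
Then $D\cdot\eta=D\cdot\alpha_{i_s}\neq 0$ and $L\cdot\eta=(s+1)L\cdot\gamma$. A
prime divisor different from the $G_{i_k}$ is non-negative on each summand. The
divisor $G_{i_k}$ has degree at least $-2$ on $\alpha_{i_k}$, at least $1$ on the
classes adjacent to it in the path, and is non-negative on the others, by Lemma
\ref{numbers}. Since $w_{s+1}=0$, we get
$$G_{i_k}\cdot\eta\geq w_{k-1}-2w_k+w_{k+1}=0\quad\text{for }k=1,\dotsc,s.\qedhere$$
\end{proof}

We say that a stable map in $F_\beta$ is \emph{good} if its core is non-constant
and disjoint from $\Sigma$, and all its tails have degree zero. Then the core is
free, and each tail is mapped to a fiber of $\ph$ over $X_0\smallsetminus Z$.

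\begin{lemma}\label{rigid}
Let $\beta$ be a class with $D\cdot\beta\neq 0$.
\begin{enumerate}[$(a)$]
\item If $F_\beta$ contains a good map whose core has class $\gamma$, then there is
a $D$-path starting at $\gamma$.
\item Suppose that the class of every $D$-path has $A$-degree at least
$A\cdot\beta$. Then only finitely many good maps in $F_\beta$ have a given core.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(C,p,f)\in F_\beta$ be good, with core of class $\gamma$. If
$D\cdot\gamma\neq 0$, then $(\gamma)$ is a $D$-path, and under the assumption of
$(b)$ there are no tails.

Suppose that $D\cdot\gamma=0$. Among the components of $C$ on which $f^*D$ has
non-zero degree, choose one closest to $C_0$ in the dual tree. Let $C_1,\dotsc,C_k$
be, in order, the non-contracted components of the chain joining $C_0$ to it, so
that $C_k$ is the chosen component. Let $j_l$ be the type of $f(C_l)$. Then
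$D\cdot\alpha_{j_l}=0$ for $l<k$, and $D\cdot\alpha_{j_k}\neq 0$.

The curve $f(C_0)$ meets $G_{j_1}$ and is not contained in it, because it contains
$x$. Thus $G_{j_1}\cdot\gamma>0$. Moreover $f(C_l)$ meets $f(C_{l+1})$. By Lemma
\ref{numbers}$(c)$, after deleting consecutive repetitions in $j_1,\dotsc,j_k$ we
obtain a $D$-path starting at $\gamma$. This proves $(a)$.

If $\beta'$ is the class of this path, then $\beta-\beta'$ is the class of an
effective cycle, which must be zero under the assumption of $(b)$. Therefore
consecutive types $j_l$ are distinct, each $C_l$ with $l\geq 1$ maps isomorphically
onto its image, and $f$ contracts every component other than $C_0,\dotsc,C_k$. By
stability there are no such components, so $C$ is the chain
$C_0\cup\cdots\cup C_k$.

The map is then determined by the core, the point $C_0\cap C_1$, the curves
$f(C_l)$, and the images of the other nodes. There are finitely many choices: the
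core meets $\Exc(\ph)$ in finitely many points, the curves $f(C_l)$ are components
of the fiber of $\ph$ through one of these points, consecutive ones are distinct,
and $k\leq A\cdot\beta$.
\end{proof}

\begin{lemma}\label{dimension}
Let $\beta$ be an effective class of degree $d\geq 2$. The image under $\Phi$ of the
good maps in $F_\beta$ has dimension at most $d-2$, and the image of the other maps
has dimension less than $d-2$. In particular, if $c_\beta\neq 0$, then $F_\beta$
contains a good map.
\end{lemma}
\begin{proof}
There are finitely many possibilities for the classes of the core and of the tails,
so we can fix them. By Theorem \ref{contraction}, we only have to count the
parameters for the core and the attaching points.

Suppose that the core is constant, with $u\geq 2$ tails. Each tail contains a
non-contracted component through $x$. Since $L$ is nef, each tail has degree at
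least $2$, and $d\geq 2u$. There are $u-2<d-2$ parameters.

Suppose now that the core is non-constant, of degree $d_0\leq d$. It is free, and
depends on $d_0-2$ parameters. Let $B\subset X$ be the union of the rational curves
of degree at most $1$ and $A$-degree at most $A\cdot\beta$. This set is closed,
because $L$ is nef, and $x\not\in B$ by Lemma \ref{point}$(a)$. So only finitely
many points of $C_0$ are mapped to $B$, and a tail of degree at most $1$ must be
attached at one of them.

If $u$ is the number of tails of degree at least $2$, we get at most $d_0-2+u$
parameters, with $2u\leq d-d_0$. This number is less than $d-2$ unless $d_0=d$,
namely unless all tails have degree zero. In that case we have at most $d-2$
parameters, and fewer if the core meets $\Sigma$, by Lemma \ref{point}$(b)$.

If there are no good maps, then $\dim\Phi(F_\beta)<d-2$. Hence
$\Phi_*[F_\beta]^{\vir}=0$, and $c_\beta=0$ by the projection formula.
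\end{proof}

\begin{proposition}\label{nonvanishing}
There is a class $\beta$ with $D\cdot\beta\neq 0$ and $c_\beta>0$.
\end{proposition}
\begin{proof}
By \eqref{freespan} there exist $D$-paths. Choose one, $(\gamma;i_1,\dotsc,i_s)$,
whose class $\beta$ has minimal $A$-degree, and set $d:=L\cdot\beta=L\cdot\gamma$.

Let $Y$ be the closure of the image under $\Phi$ of the maps in $F_\beta$ which are
not good, and set $U:=F_\beta\smallsetminus\Phi^{-1}(Y)$. By Lemma \ref{dimension}
we have $\dim Y<d-2$.

We show that $\dim\Phi(U)=d-2$. Take any free curve of class $\gamma$, pointed at
$x$ and disjoint from $\Sigma$. If $s\geq 1$, it meets $G_{i_1}$, hence it meets a
curve of type $i_1$. By Lemma \ref{numbers}$(c)$ this curve meets a curve of type
$i_2$, and so on. We glue these curves, inserting a contracted component whenever
two gluing points coincide, and obtain a good map in $F_\beta$ with the given core.
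These cores depend on $d-2$ parameters by Lemma \ref{point}$(b)$, and the image
under $\Phi$ determines the core. So $\dim\Phi(F_\beta)=d-2$, and the claim follows.

All maps in $U$ are good, so $\Phi$ has finite fibers on $U$ by Lemma
\ref{rigid}$(b)$. Thus the open substack $U$ has dimension $d-2$, which is the
virtual dimension. Therefore $[F_\beta]^{\vir}$ restricts to the fundamental cycle
of $U$, and we can write
$$[F_\beta]^{\vir}=\sum_j m_j[\overline{U}_j]+\zeta,$$
where the $U_j$ are the irreducible components of $U$, $m_j>0$, and $\zeta$ is
supported on $\Phi^{-1}(Y)$. We have $\Phi_*\zeta=0$ because $\dim Y<d-2$. Hence
$\Phi_*[F_\beta]^{\vir}$ is represented by a non-zero effective cycle. Its degree
with respect to the ample class $\ol(1)$ is $c_\beta$, so $c_\beta>0$.
\end{proof}

We now show that a non-zero coefficient must already occur in small degree.

\begin{proposition}\label{zero}
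There is a class $\beta$ with $D\cdot\beta\neq 0$, $c_\beta\neq 0$, and
$L\cdot\beta\leq\binom{b+1}{2}$.
\end{proposition}
\begin{proof}
Let $K$ be the fraction field of $\Lambda$, let $z$ be a new variable, and set
$\theta:=z\,d/dz$. Since $L$ is nef, the substitution
$q^\beta\mapsto z^{L\cdot\beta}q^\beta$ turns $v$ into an element
$v(z)\in H\otimes K[[z]]$. Equation \eqref{qde} becomes
$$\theta v(z)=P(z)v(z),\quad\text{where}\quad
P(z):=(L\cup\ )+\sum_{\beta\neq 0}(L\cdot\beta)\,z^{L\cdot\beta}q^\beta S_\beta.$$
As $S_\beta=0$ for $L\cdot\beta>n+1$, $P(z)$ is a polynomial in $z$ with
coefficients in $\operatorname{End}(H)\otimes K$. The classes of degree zero do not
contribute to it, so that $P(0)=(L\cup\ )$ is nilpotent.

Set $\nabla:=\theta+P(z)$ and $\lambda(a):=(v(z),a)$ for $a\in H\otimes K(z)$.
Since $P(z)$ is self-adjoint, we have
\begin{equation}\label{adjoint}
\theta\lambda(a)=\lambda(\nabla a).
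\end{equation}
By \eqref{divisor} and Proposition \ref{nonvanishing},
$$y:=\lambda(D)=\sum_\beta(D\cdot\beta)\,c_\beta\,q^\beta z^{L\cdot\beta}\neq 0,$$
and we have to show that $\ord_zy\leq\binom{b+1}{2}$.

Set $a_k:=\nabla^kD\in H\otimes K[z]$. Give weight $1$ to $z$ and weight $j$ to
$H^{2j}$. Then $\nabla$ increases the weight by at most $1$, hence
$\deg_za_k\leq k+1$. Let $r\leq b$ be maximal such that $a_0,\dotsc,a_{r-1}$ are
linearly independent over $K(z)$. Their span $\ma{A}$ is stable under $\nabla$.

Let $R$ be the localization of $K[z]$ at $(z)$, and set
$\ma{A}_0:=\ma{A}\cap(H\otimes R)$. This is a free $R$-module of rank $r$, stable
under $\nabla$. The space $\ma{A}_0/z\ma{A}_0$ embeds in $H\otimes K$, and $\nabla$
acts on it as $P(0)$.

We claim that the minimum $\nu\geq 0$ of $\ord_z\lambda(a)$ for $a\in\ma{A}_0$ is
zero. It is finite because $y\neq 0$. The coefficient of $z^\nu$ in $\lambda$ is a
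non-zero $K$-linear form $\bar\lambda$ on $\ma{A}_0/z\ma{A}_0$, and \eqref{adjoint}
gives $\nu\bar\lambda=\bar\lambda\circ P(0)$. Since $P(0)$ is nilpotent, $\nu=0$.

Let $e_1,\dotsc,e_r$ be a basis of $\ma{A}_0$, and write $a_k=\sum_iM_{ki}e_i$ for
$0\leq k<r$, with $M_{ki}\in R$. Then
$$\sum_iM_{ki}\lambda(e_i)=\lambda(a_k)=\theta^ky,$$
which has order at least $\ord_zy$. By the claim some $\lambda(e_i)$ has order zero,
so Cramer's rule gives $\ord_zy\leq\ord_z\det M$. On the other hand
$$a_0\wedge\cdots\wedge a_{r-1}=(\det M)\,e_1\wedge\cdots\wedge e_r.$$
Thus every coordinate of the left-hand side, with respect to a basis of
$\bigwedge^rH$, is divisible by $\det M$ in $R$. These coordinates are polynomials
in $z$, not all zero, of degree at most $1+2+\cdots+r$. We conclude that
$\ord_z\det M\leq\binom{r+1}{2}\leq\binom{b+1}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
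Let $\beta$ be as in Proposition \ref{zero}. By Lemma \ref{dimension} there is a
good map in $F_\beta$. Its core has a class $\gamma$ with
$L\cdot\gamma=L\cdot\beta\leq\binom{b+1}{2}$. By Lemma \ref{rigid}$(a)$ there is a
$D$-path starting at $\gamma$, and we apply Lemma \ref{nef}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

In this section we deduce the bound on the degree from Theorem \ref{span}.

\begin{lemma}\label{positive}
There is a nef integral class $\eta$ with $L\cdot\eta\leq n\rho\binom{b+1}{2}$, such
that $c_1(\ma{Q})\cdot\eta\geq 1$ for every non-zero torsion-free quotient $\ma{Q}$
of $T_X$.
\end{lemma}
\begin{proof}
Given a nef class $\eta$, let us say that a saturated subsheaf
$\ma{G}\subseteq T_X$ is \emph{$\eta$-null} if $c_1(T_X/\ma{G})\cdot\eta=0$. For
instance $T_X$ is $\eta$-null. If $\ma{G}$ and $\ma{G}'$ are $\eta$-null, consider
$$0\longrightarrow T_X/(\ma{G}\cap\ma{G}')\longrightarrow
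T_X/\ma{G}\oplus T_X/\ma{G}'\longrightarrow T_X/(\ma{G}+\ma{G}')
\longrightarrow 0.$$
Both outer terms have non-negative degree on $\eta$, by Theorem \ref{slopes}$(a)$
and because a torsion sheaf has effective first Chern class. Thus
$\ma{G}\cap\ma{G}'$ is $\eta$-null. It follows that there is a smallest $\eta$-null
subsheaf $\ma{G}_\eta$.

Suppose that $\ma{G}_\eta\neq T_X$, and set $D:=c_1(T_X/\ma{G}_\eta)$. A general
very free curve lies in the locus where $T_X/\ma{G}_\eta$ is locally free, and $D$
has positive degree on it. Hence $D\not\equiv 0$. By Theorem \ref{span} there is a
nef integral class $\eta'$ with $D\cdot\eta'\neq 0$ and
$L\cdot\eta'\leq\rho\binom{b+1}{2}$. By Theorem \ref{slopes}$(a)$,
$\ma{G}_{\eta+\eta'}$ is both $\eta$-null and $\eta'$-null. So it strictly contains
$\ma{G}_\eta$, and it has larger rank.

Starting from $\eta=0$, after at most $n$ steps we get $\ma{G}_\eta=T_X$. Then
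$c_1(\ma{Q})\cdot\eta$ is a positive integer for every $\ma{Q}$ as in the statement.
\end{proof}

The following is a version, for nef classes, of the method of \cite{RC}.

\begin{lemma}\label{jets}
Let $\eta$ be as in Lemma \ref{positive}. Then
$(L^n)^{1/n}\leq(n+1)\,L\cdot\eta$.
\end{lemma}
\begin{proof}
Dualizing, we have $\mu^{\max}_\eta(\Omega_X)\leq-1/n$. Since
$\operatorname{Sym}^k\Omega_X$ is a subsheaf of $\Omega_X^{\otimes k}$, Theorem
\ref{slopes}$(b)$ gives $\mu^{\max}_\eta(\operatorname{Sym}^k\Omega_X)\leq-k/n$.

Set $\delta:=(L^n)^{1/n}$. For a large integer $t$ set $V:=H^0(X,tL)$ and
$h:=\dim V$, so that $h=(\delta t)^n/n!+O(t^{n-1})$. Let $\ma{K}_0:=V\otimes\ol_X$,
and for $k\geq 1$ let $\ma{K}_k$ be the kernel of the evaluation map from
$V\otimes\ol_X$ to the bundle of jets of order $k-1$ of $\ol_X(tL)$. Then
$\ma{K}_k=0$ for large $k$, and there are inclusions
$$\ma{K}_k/\ma{K}_{k+1}\hookrightarrow
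\operatorname{Sym}^k\Omega_X\otimes\ol_X(tL).$$
Let $r_k$ be the rank of $\ma{K}_k/\ma{K}_{k+1}$. We have
$$0=c_1(\ma{K}_0)\cdot\eta\leq\sum_kr_k\Bigl(t\,L\cdot\eta-\frac{k}{n}\Bigr),
\quad\text{hence}\quad\sum_kk\,r_k\leq n\,t\,h\,(L\cdot\eta).$$
On the other hand $r_0+\cdots+r_{j-1}\leq\binom{j+n-1}{n}$, so that
\begin{align*}
\sum_kk\,r_k&=\sum_{j\geq 1}(h-r_0-\cdots-r_{j-1})
\geq\sum_{1\leq j\leq\delta t}\left(h-\binom{j+n-1}{n}\right)\\
&=\frac{n}{n+1}\cdot\frac{(\delta t)^{n+1}}{n!}+O(t^n).
\end{align*}
Dividing by $nth$ and letting $t\to\infty$, we get $\delta/(n+1)\leq L\cdot\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{positive} and \ref{jets} give the slightly more precise inequality
$$(L^n)^{1/n}\leq n(n+1)\,\rho\binom{b+1}{2}=\binom{n+1}{2}\,\rho\,b\,(b+1),$$
and $\rho\leq b-1$.
\end{proof}

\begin{example}\label{examples}
For $e\geq 3$ the Hirzebruch surface $\mathbb{F}_e$ has $b=4$, and $-K$ is big but
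not nef, of volume $(e+2)^2/e$. So there is no bound in terms of $n$ and $b$ if
$-K_X$ is only assumed to be big.

For the exponent, we use a tower of projective bundles in the spirit of \cite{Deb}.
Let $Y_1:=\pr^2$ with hyperplane class $\xi_1$, and let
$Y_k:=\pr(\ol\oplus\ol\oplus\ol(2\xi_{k-1}))\to Y_{k-1}$ be the bundle of
one-dimensional quotients, with tautological class $\xi_k$. The classes $\xi_j$ are
nef and their sum is ample, and
$$-K_{Y_k}=3\xi_k+\xi_{k-1}+\cdots+\xi_1.$$
Thus $Y_k$ is Fano, with $n=2k$ and $b=3^k$. From
$\xi_k^{2k}=(2\xi_{k-1})^{2k-2}$ we get $\xi_k^{2k}=2^{k(k-1)}$, hence
$$(-K_{Y_k})^n\geq 3^{2k}\,2^{k(k-1)}\geq 2^{k^2}\geq b^{3n/10}.$$
The products $Y_k\times\mathbb{F}_2$ are weak Fano manifolds of Du Val type, not
Fano, with the same growth.
\end{example}

\begin{remark}\label{limit}
The assumption that $X$ is of Du Val type is used to ensure that a general free
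curve avoids $\Sigma$, so that it meets only fibers of $\ph$ of dimension at most
one. Without it, the tails of degree zero can move in fibers of higher dimension,
and our proofs of Lemma \ref{nef} and Proposition \ref{nonvanishing} do not apply.
We do not know whether Theorem \ref{main} holds for every weak Fano manifold.
\end{remark}

\begin{thebibliography}{BDPP13}

\bibitem[Beh97]{Beh} K.~Behrend, \emph{Gromov--Witten invariants in algebraic
geometry}, Invent.\ Math.\ \textbf{127} (1997), 601--617.

\bibitem[BF97]{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone},
Invent.\ Math.\ \textbf{128} (1997), 45--88.

\bibitem[BDY26]{BDY} P.~Bie, P.~Du, and Z.~Yu, \emph{Sharp polynomial upper bounds
for anticanonical volumes}, arXiv:2610.10537.

\bibitem[Bir21]{Bir} C.~Birkar, \emph{Singularities of linear systems and
boundedness of Fano varieties}, Ann.\ of Math.\ \textbf{193} (2021), 347--405.

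\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J.\ Algebraic Geom.\ \textbf{22} (2013), 201--248.

\bibitem[CK99]{CK} D.~Cox and S.~Katz, \emph{Mirror symmetry and algebraic
geometry}, Math.\ Surveys Monogr., vol.~68, Amer.\ Math.\ Soc., 1999.

\bibitem[Deb99]{Deb} O.~Debarre, \emph{Fano varieties with high degree},
arXiv:math/9904036.

\bibitem[Giv96]{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants},
Internat.\ Math.\ Res.\ Notices (1996), no.~13, 613--663.

\bibitem[GKP16]{GKP} D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Movable curves and
semistable sheaves}, Int.\ Math.\ Res.\ Not.\ (2016), no.~2, 536--570.

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KMM92]{KMM} J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rational
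connectedness and boundedness of Fano manifolds}, J.\ Differential Geom.\
\textbf{36} (1992), 765--779.

\bibitem[MM07]{MM} A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a}, \emph{Intermediate
moduli spaces of stable maps}, Invent.\ Math.\ \textbf{167} (2007), 47--90.

\bibitem[OAI26]{OAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem[Ou23]{Ou} W.~Ou, \emph{On generic nefness of tangent sheaves}, Math.\ Z.\
\textbf{304} (2023), Paper No.~58.

\bibitem[PD26]{PD} \emph{Point descendants and symplectic deformations}, preprint,
arXiv:2612.42605.

\bibitem[RC00]{RC} Z.~Ran and H.~Clemens, \emph{A new method in Fano geometry},
Internat.\ Math.\ Res.\ Notices (2000), no.~10, 527--549.

\bibitem[Rei80]{Reid} M.~Reid, \emph{Canonical $3$-folds}, Journ\'ees de
G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.

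\bibitem[Shi89]{Shi} A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter
Stud.\ Math., vol.~12, de Gruyter, 1989.

\bibitem[TZ14]{TZ} Z.~Tian and H.~R.~Zong, \emph{One-cycles on rationally connected
varieties}, Compos.\ Math.\ \textbf{150} (2014), 396--408.

\bibitem[Zha06]{Zha} Q.~Zhang, \emph{Rational connectedness of log
$\mathbb{Q}$-Fano varieties}, J.\ Reine Angew.\ Math.\ \textbf{590} (2006),
131--142.

\end{thebibliography}
\end{document}
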